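\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\osc}{osc}
\newcommand{\bp}{\noindent {\em Proof: }}
\newcommand{\ep}{\hfill $\square$ \medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Two critical exponents]{Two critical exponents for Riesz inequalities on graphs with a slow diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On Vicsek graphs, a single exponent separates the orders $\gamma$ for which $\|\nabla f\|_p\lesssim\|\Delta^\gamma f\|_p$ from those for which the reverse inequality holds. We prove that the Sierpi\'nski gasket, the Sierpi\'nski carpet and the Menger sponge have no such exponent: for every $p\in(1,\infty)\setminus\{2\}$, both inequalities fail on a whole interval of orders. The same is true on all finitely ramified graphs with power-law scaling whose diffusion is not the slowest possible.

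The reason is that the $p$-energy of harmonic functions exceeds the minimal one by a power of the scale. We derive this excess, on general graphs, from the absence of functions that are both harmonic and almost $p$-harmonic.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Riesz transform, reverse Riesz inequality, slow diffusion, Sierpi\'nski carpet, Menger sponge, $p$-harmonic functions.

\tableofcontents

\section{Introduction and statement of the results}

\subsection{Introduction}

Let $(G,\mu)$ be an infinite weighted graph, with gradient $\nabla$ and non-negative Laplacian $\Delta$. The norms of $\nabla f$ and $\Delta^{1/2}f$ agree in $L^2$. In Euclidean space they remain comparable in $L^p$ for $1<p<\infty$, and the problem of describing the spaces where this persists goes back to Strichartz \cite{Str83}.

Suppose that the random walk needs a time $r^\beta$, with $\beta>2$, to leave a ball of radius $r$. The order $\frac12$ is then no longer the natural one. Following \cite{Che15,DR24}, one studies, for finitely supported $f$,
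\begin{equation}\label{R}\tag{R$_{p,\gamma}$}
\|\nabla f\|_p\le C\|\Delta^\gamma f\|_p
\end{equation}
and
\begin{equation}\label{RR}\tag{RR$_{p,\gamma}$}
\|\Delta^\gamma f\|_p\le C\|\nabla f\|_p .
\end{equation}
As $\gamma$ increases, the first inequality gets stronger and the second gets weaker. This leads to two thresholds:
\[
\gamma_-(p):=\sup\{\gamma\in[0,1]:\text{\eqref{R} holds}\},\qquad
\gamma_+(p):=\inf\{\gamma\in[0,1]:\text{\eqref{RR} holds}\}.
\]
The earlier results closest to ours are the following, where $D$ is the exponent of volume growth.
\begin{itemize}
\item For $1<p\le2$, (R$_{p,1/2}$) holds under sub-Gaussian heat kernel bounds \cite{CCFR17}. It is now known to need no such assumption \cite{CJLL26,Wan26}.
\item A slow diffusion rules out (R$_{p,1/2}$) for $p>2$ and (RR$_{p,1/2}$) for $p<2$; see \cite{Fen25} for the precise hypotheses.
\item On the Vicsek and Sierpi\'nski gasket cable systems, a regularized form of \eqref{R} holds for $\gamma<1-D/\beta$ \cite{DRY23}.
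\item Poincar\'e inequalities give upper bounds on $\gamma_+(p)$ \cite{DR24,Fen26}.
\end{itemize}

Devyver and Russ raised the question of which power of $\Delta$ should replace $\Delta^{1/2}$ in $L^p$. For Vicsek graphs, the answer is due to Feneuil.

\begin{theorem}[\cite{Fen26}]\label{ThFen}
On a $D$-dimensional Vicsek graph, for all $p\in(1,\infty)$,
\[
\gamma_-(p)=\gamma_+(p)=\gamma^*(p):=\frac{D+p-1}{p(D+1)} .
\]
\end{theorem}

Baudoin, Chen and Chen \cite{BCC26} have since analyzed the critical order itself on Ahlfors regular metric trees. Both works pass from the reverse inequality to the direct one by using that every $1$-form on a tree is a gradient. They leave open whether the gradient has a well-defined order on fractals with cycles. We show that it has none on the classical examples, unless $p=2$.

\subsection{Main results}

The definitions are in Section \ref{S2}. The number $\beta_p$ is the $p$-walk dimension: an annulus of radius $r$ has $p$-capacity of order $r^{D-\beta_p}$.

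\begin{theorem}\label{ThClassical}
Let $G$ be the graphical Sierpi\'nski gasket, Sierpi\'nski carpet, or Menger sponge (in any ambient dimension). Then, for every $p\in(1,\infty)\setminus\{2\}$,
\[
\gamma_-(p)<\gamma_+(p)=\frac{\beta_p}{p\beta}.
\]
Thus \eqref{R} and \eqref{RR} both fail for all $\gamma$ in a non-empty open interval.
\end{theorem}

For finitely ramified graphs we need neither symmetry nor self-similarity. In this class, only the extremal speed $\beta=D+1$ of the Vicsek graphs allows a single exponent.

\begin{theorem}\label{ThRamified}
Let $p\in(1,\infty)\setminus\{2\}$, and let $G$ be a finitely ramified $(D,\beta)$-graph satisfying the Poincar\'e and capacity estimates {\rm(PC$_p$)}.
\begin{enumerate}[(i)]
\item If $\beta<D+1$, then $\gamma_-(p)<\gamma_+(p)$.
\item If $\beta=D+1$ and $p>2$, then $\gamma_-(p)=\gamma_+(p)=\gamma^*(p)$.
\end{enumerate}
\end{theorem}

Both gaps come from the next theorem. Its hypothesis (S$_p$) says that a non-constant harmonic function cannot be uniformly approximated by almost $p$-harmonic ones.

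\begin{theorem}\label{ThMain}
Let $G$ be a $(D,\beta)$-graph satisfying {\rm(PC$_p$)}, with dilation constant $\Lambda$, and {\rm(S$_p$)}. There is $\eta>0$ with the following property. If $h$ is harmonic in $B^*=B(o,8\Lambda R)$, if $\osc_{B(o,R)}h\ge1$ and $\osc_{B^*}h\le M$, and if $R\ge R_0(M)$, then
\begin{equation}\label{excess}
\E_p(h;B^*)\ge R^{D-\beta_p+\eta}.
\end{equation}
Moreover, $\gamma_-(p)\le\gamma_+(p)-\eta/(p\beta)$.
\end{theorem}

The main difficulty is to prove (S$_p$) on the carpet and the sponge, where no formula is known for $\beta$, for $\beta_p$, or for harmonic functions. Suppose that a function is both harmonic and $p$-harmonic. Computing its two fluxes through a level set shows that it vanishes there, on average, to the order
\begin{equation}\label{kappa}
\kappa:=\frac{\beta_p-\beta}{p-2}.
\end{equation}
By zooming in twice, we arrange that the level set is first the midplane of a cell, and then a face. The midplane gives $\kappa<1$ and the face gives $\kappa>1$.

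Under two-sided Gaussian bounds, the Hodge projector on a manifold is bounded on $L^p$ for $p$ near $2$ \cite{AC05}. On a tree it is the identity. The classical fractals behave differently.

\begin{corollary}\label{CorHodge}
On the graphs of Theorem \ref{ThClassical}, the Hodge projector $\Pi=\nabla\Delta^{-1}\nabla^*$ is unbounded on $L^p$ for every $p\in(1,\infty)\setminus\{2\}$.
\end{corollary}

We do not compute $\gamma_-(p)$, and our proof does not cover all generalized Sierpi\'nski carpets.

\subsection{Plan of the article and notation}

Section \ref{S2} describes the setting, and Section \ref{S3} contains two estimates on the $q$-Laplacian. Theorem \ref{ThMain} is proved in Section \ref{S4}. We verify (S$_p$) for finitely ramified graphs in Section \ref{S5}, and for the carpet and the sponge in Section \ref{S6}.

The symbols $\lesssim$ and $\approx$ hide constants that do not depend on positions, scales or functions. We write $a^\pm=\max(\pm a,0)$ and $\osc_Ef=\max_Ef-\min_Ef$.

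\section{The discrete setting}\label{S2}

\subsection{Gradient, Laplacians and energies}

The graph $G$ is infinite and connected, has bounded degree, and has a loop at each vertex. Its symmetric weights satisfy $\mu_{xy}\approx1$ on edges and loops. We set $m(x)=\sum_y\mu_{xy}$, $Pf(x)=m(x)^{-1}\sum_y\mu_{xy}f(y)$ and $\Delta=I-P$. The kernel of $P^k$ with respect to $m$ is $p_k$. Balls $B(x,r)$ are closed and refer to the graph distance $d$.

For $q\in(1,\infty)$, let
\begin{align*}
\E_q(f;E)&=\sum_{\{x,y\}\subset E}\mu_{xy}|f(x)-f(y)|^q,\\
\LL_qf(x)&=\sum_y\mu_{xy}|f(y)-f(x)|^{q-2}(f(y)-f(x)).
\end{align*}
We put $\|\nabla f\|_q^q=\E_q(f)=\E_q(f;G)$, which is equivalent to the norm used in \cite{Fen26}. A function is harmonic where $\LL_2f=0$. If $\nabla f(e)$ denotes the increment of $f$ along an arbitrarily oriented edge, then for finitely supported $\zeta$,
\begin{equation}\label{Green}
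\sum_x\zeta(x)\LL_qf(x)=-\sum_e\mu_e|\nabla f|^{q-2}\,\nabla f\,\nabla\zeta .
\end{equation}

\subsection{Conditions on graphs}\label{SsCond}

\begin{definition}
$G$ is a {\bf $(D,\beta)$-graph} if $\#B(x,r)\approx r^D$ for $r\ge1$ and if, for $k\ge\max(1,d(x,y))$, the kernel $p_k(x,y)$ is bounded above and below by expressions of the form
\[
Ck^{-D/\beta}\exp\big(-c\,(d(x,y)^\beta/k)^{1/(\beta-1)}\big).
\]
\end{definition}

All our graphs are of this kind. We use the following standard consequences of the equivalent parabolic Harnack inequality \cite{GT02,BB04}. If $h$ is harmonic in $B(x,2r)$, then $\max_{B(x,r)}|h|\lesssim r^{-D}\sum_{B(x,2r)}|h|$. If moreover $h\ge0$, Harnack's inequality $\max_{B(x,r)}h\lesssim\min_{B(x,r)}h$ holds. Hence there is $\alpha\in(0,1)$ such that, for $h$ harmonic in $B(x,r)$,
\begin{equation}\label{Holder}
\osc_{B(x,s)}h\lesssim(s/r)^\alpha\osc_{B(x,r)}h\qquad(s\le r).
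\end{equation}
If $W\ge0$ and $\LL_2W\le0$ in $B(x,Cr)$, the lower bound on the killed heat kernel gives
\begin{equation}\label{weakH}
\min_{B(x,r)}W\gtrsim r^{-D}\sum_{B(x,r)}\big(W+r^\beta|\LL_2W|\big).
\end{equation}
Finally, $\|\Delta^\gamma P^k\|_{p\to p}\lesssim(k+1)^{-\gamma}$ for $1<p<\infty$, and $k|p_{k+1}-p_k|$ has an upper bound of the same form as $p_k$; see \cite[Section 2.2]{Fen26}.

\begin{definition}
$G$ satisfies {\rm(PC$_q$)} if there are $\beta_q>0$ and $\Lambda\ge1$ such that, for all $x$ and all $r\ge1$:
\begin{itemize}
\item $\sum_{B(x,r)}|f-f_{B(x,r)}|^q\lesssim r^{\beta_q}\E_q(f;B(x,\Lambda r))$ for every $f$, where $f_B$ is the mean of $f$ on $B$;
\item there is a {\bf cutoff} $\phi$ with $\1_{B(x,r)}\le\phi\le\1_{B(x,2r)}$ and $\E_q(\phi)\lesssim r^{D-\beta_q}$.
\end{itemize}
\end{definition}

Every $(D,\beta)$-graph satisfies (PC$_2$) with $\beta_2=\beta$ \cite{BB04}. We use the same $\Lambda$ for $q=2$ and $q=p$.

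Let $h$ be harmonic in $B(x,2r)$, with $\osc_{B(x,r)}h\ge1$ and $\osc_{B(x,2r)}h\le M$. If $|f-h|\le\frac14$ on $B(x,2r)$, then
\begin{equation}\label{minimal}
\E_q(f;B(x,2\Lambda r))\ge c_M\,r^{D-\beta_q}.
\end{equation}
Indeed, by \eqref{Holder} there are two balls of radius comparable to $r$ on which the values of $f$ differ by at least $\frac14$, and we apply the Poincar\'e inequality.

\begin{definition}
$G$ has the {\bf separation property} {\rm(S$_p$)} if there is $K\ge1$ such that, for every $A\ge1$, some $\varepsilon>0$ satisfies the following. If $r\ge1/\varepsilon$, if $h$ is harmonic in $B=B(x,Kr)$, and if
\[
\osc_{B(x,r)}h\ge1,\qquad\osc_Bh\le A,\qquad\max_B|v-h|\le\varepsilon,
\]
then $\sum_B|\LL_pv|\ge\varepsilon\,r^{D-\beta_p}$.
\end{definition}

\subsection{The gasket, the carpet and the sponge}

We call $G$ {\bf finitely ramified} if there is $N_0$ such that, for all $x$ and $r\ge1$, some set $U$ with $B(x,r)\subset U\subset B(x,N_0r)$ is joined to its complement by at most $N_0$ edges. In the examples below, all edges and loops have weight $1$.

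The infinite Sierpi\'nski gasket graph is finitely ramified. It is a $(D,\beta)$-graph with $D=\log_23$ and $\beta=\log_25<D+1$ \cite{Jon96,BB04}. By \cite{HPS04}, there is $\rho_q>1$ such that the least $q$-energy on a triangle of side $2^n$ with corner values $a_i$ is comparable to $\rho_q^{-n}\sum|a_i-a_j|^q$. This provides the cutoffs. Chaining through nested triangles, it also gives $(\osc_Tf)^q\lesssim\rho_q^n\E_q(f;T)$ on such a triangle $T$. So (PC$_q$) holds for all $q$.

For $N\ge2$, let $\mathcal M_N$ be the set of finite sums $\sum_{i\ge0}3^ia^{(i)}$, where each digit $a^{(i)}\in\{0,1,2\}^N$ has at most one coordinate equal to $1$. Points at Euclidean distance $1$ are neighbors. Then $\mathcal M_2$ is the carpet and $\mathcal M_N$, $N\ge3$, is the sponge. These are $(D,\beta)$-graphs whose graph distance is comparable to the Euclidean one \cite{BB99,BB04}. They satisfy (PC$_q$) for all $q\in(1,\infty)$ by \cite[Theorem 1.2 and Lemma 2.8]{Mur26}; the planar case is due to \cite{MS25}.

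\section{Flux estimates}\label{S3}

The next lemma relates the mass of $\LL_qw$ to the size of $w$. Its two parts are discrete forms of Caccioppoli's inequality and of Moser's logarithmic estimate. No equation is assumed.

\begin{lemma}\label{lemFlux}
Assume {\rm(PC$_q$)}. Let $w\ge0$, $r\ge1$ and $M>0$.
\begin{enumerate}[(i)]
\item If $w\le M$ on $B(x,3r)$, then
\[
\sum_{B(x,r)}(\LL_qw)^+\lesssim M^{q-1}r^{D-\beta_q}+\sum_{B(x,2r)}(\LL_qw)^-.
\]
\item If $\{w=0\}$ and $\{w\ge M\}$ each contain at least $\varrho r^D$ vertices of $B(x,r)$, then
\[
\sum_{B(x,2\Lambda r)}(\LL_qw)^+\ge c_\varrho M^{q-1}r^{D-\beta_q}.
\]
\end{enumerate}
\end{lemma}

\bp
(i) Let $\phi$ be a cutoff for $B(x,r)$, and set $\zeta=(w-M+2M\phi)^+\1_{B(x,3r)}$. Then $M\1_{B(x,r)}\le\zeta\le2M\1_{B(x,2r)}$. On each edge, $\nabla\zeta=s(\nabla w+2M\nabla\phi)$ for some $s\in[0,1]$, so
\[
-|\nabla w|^{q-2}\nabla w\nabla\zeta\le s|\nabla w|^{q-1}(2M|\nabla\phi|-|\nabla w|)\le(2M|\nabla\phi|)^q.
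\]
By \eqref{Green}, $\sum\zeta\LL_qw\le(2M)^q\E_q(\phi)$, which gives (i).

(ii) Let $\phi$ be a cutoff for $B(x,\Lambda r)$, let $t>0$, and set $\zeta=\phi^q(w+t)^{1-q}$. Consider an edge $\{y,z\}$ with $s:=\frac{w(y)+t}{w(z)+t}<1$. Its contribution to the right side of \eqref{Green} is $\mu_{yz}(1-s)^{q-1}(s^{1-q}\phi(y)^q-\phi(z)^q)$. By convexity,
\[
\phi(z)^q\le s^{\frac{1-q}2}\phi(y)^q+(1-\sqrt s)^{1-q}|\phi(z)-\phi(y)|^q .
\]
Moreover $(1-s)^{q-1}(s^{1-q}-s^{\frac{1-q}2})\gtrsim|\log s|^q$. Therefore
\[
t^{1-q}\sum_{B(x,2\Lambda r)}(\LL_qw)^+\ge c\,\E_q\big(\log(w+t);B(x,\Lambda r)\big)-C\E_q(\phi).
\]
By the Poincar\'e inequality, the right side is at least $(c\varrho\log^q(1+M/t)-C)r^{D-\beta_q}$. We take $t$ to be a small multiple of $M$.
\ep

We shall apply the lemma to truncations. For every constant $t$,
\begin{equation}\label{Kato}
\big(\LL_q(f-t)^+\big)^-\le|\LL_qf|\,\1_{\{f>t\}},
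\end{equation}
as one sees by comparing the sums term by term. Let $\{y,y'\}$ be an edge and $t=\min(f(y),f(y'))$. Then Lemma \ref{lemFlux}(i) gives, for all $s\ge1$,
\begin{equation}\label{edge}
|f(y)-f(y')|^{q-1}\lesssim s^{D-\beta_q}\big(\osc_{B(y,3s)}f\big)^{q-1}+\sum_{B(y,2s)}|\LL_qf| .
\end{equation}

\section{Consequences of the separation property}\label{S4}

In this section $G$ satisfies (PC$_p$).

\subsection{The two exponents}

The first statement combines known arguments. The upper bound is essentially \cite[Lemma 4.1]{Fen26}, and the lower bound is obtained by testing on a cutoff, as in \cite{CCFR17,DR24,Fen25}.

\begin{proposition}\label{propPlus}
$\gamma_+(p)=\beta_p/(p\beta)$.
\end{proposition}

\bp
The Poincar\'e inequality and a covering argument give
\[
r^{-D}\sum_{d(x,y)\le r}|f(x)-f(y)|^p\lesssim r^{\beta_p}\E_p(f).
\]
The kernel of $\Delta P^k$ has mean zero. Splitting its upper bound into dyadic annuli, we get $\|\Delta P^kf\|_p\lesssim(k+1)^{\beta_p/(p\beta)-1}\|\nabla f\|_p$. For $0<\gamma<1$ we have $\Delta^\gamma=\sum_kc_k\Delta P^k$ with $c_k\approx(k+1)^{-\gamma}$. So \eqref{RR} holds when $\gamma>\beta_p/(p\beta)$, and it is trivial for $\gamma=1$.

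Conversely, assume \eqref{RR} with $0<\gamma\le1$. Let $\phi$ be a cutoff for $B(x,r)$, and choose $n\approx r^\beta$ with $\|P^n\phi\|_\infty\le\frac12$. Then
\[
r^{D/p}\lesssim\|\phi-P^n\phi\|_p\le\sum_{k<n}\|\Delta^{1-\gamma}P^k\Delta^\gamma\phi\|_p\lesssim r^{\beta\gamma}r^{(D-\beta_p)/p}.
\]
Letting $r\to\infty$ gives $\gamma\ge\beta_p/(p\beta)$.
\ep

\begin{lemma}\label{lemTest}
Assume \eqref{R}, and let $\beta'<\beta$. There are $M$, arbitrarily large $R$, and functions $h$ harmonic in a ball $B^*=B(o,8\Lambda R)$, such that $\osc_{B(o,R)}h=1$, $\osc_{B^*}h\le M$ and $\E_p(h;B^*)\lesssim R^{D-p\gamma\beta'}$.
\end{lemma}

\bp
Let $g$ solve $\LL_2g=-\1_{\{x\}}$ in $B(x,4n)$ and vanish outside. Its current is a unit flow, so $|\nabla g|\lesssim1$ and $0\le g\lesssim n$. This flow leaves $B(x,2n)$ through at most $Cn^D$ edges. Hence $\osc_{B(o,1)}g\gtrsim n^{-D}$ for some $o$ with $d(o,x)=2n$.

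Apply the pigeonhole principle to the radii $(16\Lambda)^j\in[\sqrt n,n]$. We find $R\ge\sqrt n$ and an affine image $h$ of $g$ such that $\osc_{B(o,R)}h=1$, and such that $h$ is harmonic with $0\le h\le M$ on $B(o,16\Lambda R)$. The constant $M$ does not depend on $n$.

Let $f=h\1_{B(o,16\Lambda R)}$ and $k=\lfloor R^{\beta'}\rfloor$. The support of $\Delta f$ is at distance at least $R$ from $B^*$. By the heat kernel upper bound, $f-P^kf=\sum_{i<k}P^i\Delta f$ is $O(e^{-R^c})$ on $B^*$. Finally,
\[
\|\nabla P^kf\|_p\lesssim\|\Delta^\gamma P^kf\|_p\lesssim k^{-\gamma}R^{D/p}.
\]
These two bounds give the energy estimate.
\ep

With \eqref{minimal}, the lemma shows that $\gamma_-(p)\le\gamma_+(p)$ in all cases.

\subsection{Proof of Theorem \ref{ThMain}}

By Proposition \ref{propPlus} and Lemma \ref{lemTest}, it is enough to prove \eqref{excess}. For a ball $\Omega\subset B^*$, consider the double obstacle problem
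\[
E(\delta,\Omega)=\min\{\E_p(f;\Omega):\ |f-h|\le\delta\text{ on }\Omega\}\le\E_p(h;B^*).
\]
We shall show that $E$ grows like a power of $1/\delta$.

Let $K$ be given by (S$_p$). Fix $A\ge2$ with $(8K)^{\beta_p}A^{-p}\le\frac12$, take the corresponding $\varepsilon$, and put $\delta_j=MA^{-j}$. Constants depend on $M$ only when this is indicated.

Let $\Omega=B(o,\rho)$ and $\Omega'=B(o,\rho+t)$, where $2\Lambda R\le\rho\le4\Lambda R$ and $t\in[\sqrt R,R]$ is an integer. For $x\in\Omega'$, let $r_j(x)$ be the largest integer $r\le t$ such that $\osc_{B(x,r)}h\le\delta_j$. The function $r_j$ is $1$-Lipschitz, and $r_0=t$. By \eqref{Holder}, $r_j\ge\sqrt R$ when $j\le c_0\log R$ and $R$ is large. Only these indices will be used. Set
\[
S_j=\delta_j^p\sum_{x\in\Omega}r_j(x)^{-\beta_p}.
\]

\noindent{\bf (a) An upper bound for $E$.} Choose a maximal family of points $x_i\in\Omega$ for which the balls $B(x_i,r_j(x_i)/100)$ are disjoint. Since $r_j$ is $1$-Lipschitz, the balls $B(x_i,r_j(x_i)/10)$ cover $\Omega$, and their fivefold dilates have bounded overlap. Let $\phi_i$ be cutoffs for the covering balls, and set $f=\sum_ih(x_i)\phi_i/\sum_i\phi_i$ on $\Omega$. Then $|f-h|\le\delta_j$ and $|\nabla f|\lesssim\delta_j\sum_i|\nabla\phi_i|$. As $\Omega$ is a ball for a geodesic distance, it contains a fixed proportion of each $B(x_i,r_j(x_i)/100)$. Hence
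\begin{equation}\label{ES}
E(\delta_j,\Omega)\lesssim\delta_j^p\sum_ir_j(x_i)^{D-\beta_p}\lesssim S_j .
\end{equation}

\noindent{\bf (b) The increments of $E$.} Let $v$ and $v'$ be minimizers for $E(\delta,\Omega')$ and $E(\delta/A,\Omega')$. In this step and the next, $\LL_p$ is computed in the subgraph $\Omega'$. Minimality forces $v=h+\delta$ where $\LL_pv>0$, and $v=h-\delta$ where $\LL_pv<0$. By convexity of the energy,
\begin{equation}\label{incr}
E(\delta/A,\Omega')-E(\delta,\Omega')\ge p\sum_{\Omega'}(v-v')\LL_pv\ge\frac{p\delta}2\sum_{\Omega'}|\LL_pv| .
\end{equation}

\noindent{\bf (c) Use of the separation property.} Let $j\ge1$. Call $x\in\Omega$ good if $r_{j-1}(x)\ge8Kr_j(x)$. By the choice of $A$, the other points contribute at most $\frac12S_{j-1}$ to $S_j$.

Let $x$ be good and $r=r_j(x)+1$. Then $4Kr\le t$, $\osc_{B(x,r)}h>\delta_j$ and $\osc_{B(x,4Kr)}h\le A\delta_j$. If $v$ is a minimizer for $E'_j:=E(\varepsilon\delta_j,\Omega')$, then (S$_p$) yields
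\[
\delta_j^pr^{-\beta_p}\lesssim\delta_j\,r^{-D}\sum_{y\in B(x,Kr)}|\LL_pv(y)| .
\]
For $y\in B(x,Kr)$ we have $r_j(y)\approx r$: the upper bound is the Lipschitz property, and the lower bound is \eqref{Holder}. So, when we sum over the good points $x$, each $y$ receives a bounded total weight. With \eqref{incr}, we obtain
\begin{equation}\label{rec}
S_j\le\tfrac12S_{j-1}+C(E'_{j+1}-E'_j).
\end{equation}

\noindent{\bf (d) Iteration.} Iterate \eqref{rec} and sum over $J\le j<J+I$. The increments telescope, and \eqref{ES} gives
\[
I\,E(\delta_J,\Omega)\le C_1E'_{J+I}+C_12^{-J}S_0 .
\]
Fix $I\ge3C_1$, and then $L$ with $A^{-L}\le\varepsilon A^{-I}$. We get
\[
3E(\delta_J,\Omega)\le E(\delta_{J+L},\Omega')+C_M2^{-J}(R/t)^{\beta_p}R^{D-\beta_p}.
\]
Let $\rho_0=2\Lambda R$, $\rho_{l+1}=\rho_l+\lfloor R/(l+1)^2\rfloor$, and
\[
X_l=R^{\beta_p-D}E\big(\delta_{J_0+lL},B(o,\rho_l)\big).
\]
If $\delta_{J_0}\le\frac14$, then $X_l\ge c_M$ by \eqref{minimal}. Choose $J_0=J_0(M)$ so large that, in addition, $C_M2^{-J_0-lL}(2(l+1)^2)^{\beta_p}\le c_M$ for all $l$. Then $X_{l+1}\ge2X_l$ for $l\le c_1\log R$, provided $R$ is large in terms of $M$. Since $c_1$ does not depend on $M$, \eqref{excess} follows.
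\ep

\section{Consequences for finitely ramified graphs}\label{S5}

Let $G$ be as in Theorem \ref{ThRamified}. For $q\in\{2,p\}$, set $\theta_q=(\beta_q-D)/(q-1)$. We first check that $0<\theta_q\le1$. The upper bound holds because a cutoff drops from $1$ to $0$ along a path of length $O(r)$.

For the lower bound, let $U$ be the set associated with $B(x,r)$, and let $Y$ be the set of inner endpoints of the edges leaving $U$. Put $s_j=(3N_0)^j$. Let $U_j$ be the union of $U$ and of the sets associated with the balls $B(y,s_j)$, $y\in Y$. At most $N_0^2$ edges leave $U_j$, and the distance from their outer endpoints to $Y$ lies in $(s_j,s_{j+1}]$. So the average of the functions $\1_{U_j}$ with $s_j\le r$ has $q$-energy $O((\log r)^{1-q})$. By the Poincar\'e inequality this energy is $\gtrsim r^{D-\beta_q}$. Hence $\beta_q>D$.

Telescoping the Poincar\'e inequality now gives
\begin{equation}\label{Morrey}
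\big(\osc_{B(y,s)}f\big)^q\lesssim s^{\beta_q-D}\E_q(f;B(y,3\Lambda s)).
\end{equation}

The idea of comparing H\"older exponents at cut points comes from the work of Kajino and Shimizu on the singularity of energy measures \cite{KS25}.

\begin{lemma}\label{lemRam}
If $\theta_p\ne\theta_2$, then {\rm(S$_p$)} holds.
\end{lemma}

\bp
Let $K=9N_0\Lambda$ and $q\in\{2,p\}$. Suppose that $\osc_{B(x,r)}f\ge\frac12$, $\osc_{B(x,Kr)}f\le A+1$ and $\sum_{B(x,Kr)}|\LL_qf|\le\varepsilon r^{D-\beta_q}$. We claim that, if $\varepsilon$ is small in terms of $A$,
\begin{equation}\label{modulus}
\max_{y\in B(x,Kr/3)}\osc_{B(y,s)}f\approx(s/r)^{\theta_q}\qquad(3\le s\le r),
\end{equation}
with constants depending on $A$.

If $T=\min((f-a)^+,b-a)$ and $U$ is finite, summation by parts gives
\begin{equation}\label{parts}
\E_q(T;U)\le(b-a)\Big(\sum_U|\LL_qf|+\sum_{e\text{ leaving }U}\mu_e|\nabla f(e)|^{q-1}\Big).
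\end{equation}
Take for $a,b$ the extreme values of $f$ on $B(y,s)$, and for $U$ the set associated with $B(y,3\Lambda s)$. By \eqref{edge} at scale $r$, the bracket is $\lesssim r^{D-\beta_q}$. Then \eqref{Morrey}, applied to $T$, gives the upper bound in \eqref{modulus}.

Next take for $U$ the set associated with $B(x,3\Lambda r)$, and for $a,b$ the extreme values of $f$ on $U$. By \eqref{Morrey} and \eqref{parts}, one of the edges leaving $U$ satisfies $|\nabla f(e)|^{q-1}\gtrsim r^{D-\beta_q}$. Applying \eqref{edge} to this edge at scale $s/3$ gives the lower bound.

If (S$_p$) failed, \eqref{modulus} would hold for $(f,q)=(h,2)$ and for $(f,q)=(v,p)$, with $|v-h|$ arbitrarily small. For a small fixed ratio $s/r$, this contradicts $\theta_p\neq\theta_2$.
\ep

The next lemma is a graph version of a theorem of Yang \cite[Theorem 2.5]{Yan26}, which extends the case of the gasket in \cite{KS25}. We give a proof in our setting.

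\begin{lemma}\label{lemTheta}
If $\theta_p=\theta_2=\theta$, then $\theta=1$.
\end{lemma}

\bp
Suppose $\theta<1$. Let $q=\max(2,p)$ and $q_0=\min(2,p)$, so that $q'<q_0'$. Let $f$ solve $\LL_qf=-\1_{\{o\}}$ in $B(o,3R)$ and vanish outside. Its current is an acyclic unit flow. So $J(e)=\mu_e|\nabla f(e)|^{q-1}$ is the probability that $e$ is used by a random path, from $o$ to the exterior, along which $f$ decreases. Give each edge the mass $J(e)^{q'}\approx J(e)|\nabla f(e)|$.

Let $T$ be the truncation of $f$ at its extreme values on a ball $B$ of radius $s$. Then $\E_q(T)\le\sum J|\nabla T|\le\osc_Bf$. By \eqref{Morrey}, $\osc_Bf\lesssim s^\theta$, and thus
\begin{equation}\label{mass}
\text{every ball of radius $s\ge1$ has mass }\lesssim s^\theta.
\end{equation}
A $q_0$-cutoff $\phi$ for $B(o,R)$ satisfies $\sum J|\nabla\phi|\ge1$, whence $\sum J^{q_0'}\gtrsim R^\theta$ by H\"older's inequality. But $J\le1$ and $\sum J^{q'}\lesssim R^\theta$. So, for a small fixed $\lambda$, the set $F$ of endpoints of the edges with $J\ge\lambda$ has $\gtrsim R^\theta$ elements.

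If $\phi(o)=0$ and $\phi=1$ at a point of $F$, then $\sum J|\nabla\phi|\ge\lambda$. Hence
\begin{equation}\label{mass2}
\text{the mass of }\{\nabla\phi\ne0\}\text{ is }\gtrsim\E_q(\phi)^{-1/(q-1)}.
\end{equation}
In particular, a ball of radius $t\ge3$ that is centered on $F$ and avoids $o$ has mass $\gtrsim t^\theta$.

Let $y\in F$ with $d(y,o)>4s$, and let $3/s\le\tau\le1$. By the last remark and \eqref{mass}, $F\cap B(y,3s)$ is covered by $C\tau^{-\theta}$ balls of radius $\tau s$. Since $\theta<1$, for a small fixed $\tau$ there is $\rho\in[s,2s]$ such that $|d(y,z)-\rho|>10\tau s$ for all $z\in F$. Cover $B(y,\rho)$ by boundedly many balls of radius $\tau s$ centered in it, and apply \eqref{mass2} to the maximum of their cutoffs. We find a mass $\gtrsim s^\theta$ in $B(y,3s)$, at distance at least $\tau s$ from $F$.

For $s\le\sqrt R$, \eqref{mass} shows that there are $\gtrsim(R/s)^\theta$ such points $y$ at mutual distances larger than $8s$. So the edges whose distance to $F$ lies in $[\tau s,3s]$ have mass $\gtrsim R^\theta$. Summing over a geometric sequence of scales gives a total mass $\gtrsim R^\theta\log R$, which contradicts \eqref{mass}.
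\ep

\noindent{\em Proof of Theorem \ref{ThRamified}.} If $\beta<D+1$, then $\theta_2<1$. Part (i) follows from the two lemmas and Theorem \ref{ThMain}.

Let $\beta=D+1$. Applying \eqref{edge} to $P^kf$, with $q=2$ and $s=k^{1/\beta}$, gives $\|\nabla P^k\|_{\infty\to\infty}\lesssim k^{-1/\beta}$ (compare \cite{DRY23}). Interpolation with $\|\nabla P^k\|_{2\to2}\lesssim k^{-1/2}$ yields $\|\nabla P^k\|_{p\to p}\lesssim k^{-\gamma^*(p)}$ for $p>2$. Since $f=\sum_kc_kP^k\Delta^\gamma f$ with $c_k\approx(k+1)^{\gamma-1}$, we get $\gamma_-(p)\ge\gamma^*(p)$. On the other hand, $\theta_p\le1$ means that $\gamma_+(p)\le\gamma^*(p)$. As $\gamma_-\le\gamma_+$, part (ii) follows.
\ep

\section{Consequences for the carpet and the sponge}\label{S6}

In Subsections \ref{SsCells} to \ref{SsSep}, $G=\mathcal M_N$ and $p\ne2$. All radii are larger than a fixed constant.

\subsection{Cells and their potentials}\label{SsCells}

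Draw $2N$ half-edges of length $\frac12$ from every vertex. Functions on $G$ are extended affinely to the edges, and as constants to the half-edges that lead to no vertex. Balls and the estimates of Subsection \ref{SsCond} extend to this cable system.

An {\bf $n$-cell} is a non-empty set $G\cap(3^nz+\{0,\dots,3^n-1\}^N)$, $z\in\mathbb Z^N$, together with its half-edges. Its {\bf faces} consist of tips of half-edges. The words left and right refer to the direction $e_1$, and the other directions are called lateral. A cell consists of three {\bf layers} of $(n-1)$-cells, numbered from left to right. Its {\bf midplane} is its intersection with its hyperplane of symmetry normal to $e_1$. Its {\bf middle cells of depth $k$} are the $(n-k)$-cells that meet the midplane. A {\bf slab} is the union of all $n$-cells with a given range of $x_1$. A cell is {\bf isolated} if no edge leaves it laterally.

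The following facts are read off from the digits. We use that a digit with first coordinate $1$ has all its other coordinates in $\{0,2\}$.
\begin{itemize}
\item The vertices next to a face form a connected set of diameter $\lesssim3^n$.
\item The segment parallel to $e_1$ through a vertex of the midplane crosses the whole cell within $G$. For $n\ge1$, no vertex lies on two midplanes of different directions.
\item The middle cells of an isolated cell are isolated. In any cell, the middle cell of depth $2$ with digits $(1,0,\dots,0)$ and $(1,2,\dots,2)$ is isolated.
\item In a slab, the middle cells of depth $k\ge1$ form connected components of at most $2^{N-1}$ cells. We call these components {\bf bridges}.
\end{itemize}

Let $u_n$ be the harmonic function on an $n$-cell, viewed as a network on its own, with values $0$ and $1$ on the left and right faces. Its total flux is the conductance of the cell, which is $\approx3^{n(D-\beta)}$ \cite{BB99}. The function $U_n=2u_n-1$ is odd with respect to the midplane. Both functions are even in the lateral directions, so they remain harmonic when repeated on the cells of a slab.

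\begin{lemma}\label{lemBarrier}
There is $\xi<\frac13$ such that $u_n\le\xi$ on the first layer, for all large $n$.
\end{lemma}

\bp
Let $V=(j-1+u_{n-1})/3$ on the cells of the $j$-th layer. On the left half of the cell, $W=V-u_n$ vanishes on the left face and on the midplane. The fluxes of $V$ match across common faces. So $\LL_2W=0$, except at those vertices next to the right side of the first layer that have no right neighbor. There $\LL_2W=-\frac23(1-u_{n-1})<0$. Thus $W\ge0$.

The subcell with digit $(0,1,0,\dots,0)$ has no right neighbor. The mass of $|\LL_2W|$ on it is a third of the flux of $u_{n-1}$, hence $\gtrsim3^{n(D-\beta)}$. Repeat $W$ on a slab. By \eqref{weakH}, $W\gtrsim1$ on some ball of radius $c3^n$ centered next to the right side of the first layer. Applying \eqref{weakH} along a chain of balls, we get $W\gtrsim1$ along the whole of this side. So $u_n\le\frac13-c'$ there, and the maximum principle concludes.
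\ep

A related reflection argument gives the bound $\frac12$ on all generalized carpets \cite[Lemma 2.6]{Mur26}; here we need the strict inequality $\xi<\frac13$. Define $\kappa_1<1<\kappa_2$ by $3^{-\kappa_1}=1-2\xi$ and $3^{-\kappa_2}=\xi$. By oddness, $U_n\ge1-2\xi$ on the third layer. Iterating the maximum principle, we get, for $n-k$ large,
\begin{equation}\label{steepflat}
\begin{aligned}
U_n&\ge3^{-k\kappa_1}U_{n-k}&&\text{on the right halves of the middle cells of depth $k$},\\
u_n&\le3^{-k\kappa_2}u_{n-k}&&\text{on the $(n-k)$-cells touching the left face}.
\end{aligned}
\end{equation}

\subsection{Two kinds of half-spaces}

To an isolated $n$-cell $Q$ we associate triples $(\Omega,\Sigma,\psi)$, called half-spaces.
\begin{itemize}
\item {\bf Type I}: $\Omega$ is the right half of $Q$, $\Sigma$ is the midplane, and $\psi=U_n$.
\item {\bf Type II}: $\Omega$ is the first or the third layer of $Q$, $\Sigma$ is its left side, and $\psi$ is $u_{n-1}$ repeated on its cells.
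\end{itemize}
The set $\Sigma$ is excluded from $\Omega$. For $z\in\Sigma$ and $t\le c3^n$, with $c$ small, we write
\[
\Omega(z,t)=\Omega\cap B(z,t),\qquad a(z,t)=\sup_{\Omega(z,t)}\psi .
\]

Near $\Sigma$, the sets $\Omega$ are uniform domains. Indeed, the right face of a $j$-cell that meets $\Omega$ is at distance $\gtrsim3^j$ from $\Sigma$. It is joined to the right face of its parent, or of an adjacent $j$-cell meeting $\Omega$, by a path of length $\lesssim3^j$ that stays at distance $\gtrsim3^j$ from $\Sigma$. Such a path moves laterally next to right faces, and parallel to $e_1$ along a border of a cell.

In particular, $\Omega(z,t)$ contains a point $z_t$ at distance $\gtrsim t$ from $\Sigma$. Moreover, the points of $\Omega(z,2t)$ at distance at least $\tau t$ from $\Sigma$ are linked to $z_t$ by Harnack chains in $\Omega(z,Ct)$, whose length depends only on $\tau$.

\begin{lemma}\label{lemBHP}
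The following estimates hold with uniform constants.
\begin{enumerate}[(a)]
\item $a(z,2t)\lesssim a(z,t)$, and $\psi\ge c_\tau a(z,t)$ at the points of $\Omega(z,t)$ at distance at least $\tau t$ from $\Sigma$.
\item If $F\ge0$ is harmonic in $\Omega(z,Ct)$, then $F/\psi\gtrsim F(z_t)/\psi(z_t)$ on $\Omega(z,t)$.
\item For $s\le t$, the ratio $a(z,s)/a(z,t)$ is $\lesssim(s/t)^\alpha$. It is $\gtrsim(s/t)^{\kappa_1}$ in type I, and $\lesssim(s/t)^{\kappa_2}$ in type II.
\end{enumerate}
\end{lemma}

\bp
We use the boundary Harnack principle and the Carleson estimate. They concern positive harmonic functions in $\Omega(z,Ct)$ that vanish on $\Sigma$. On $\Omega(z,t)$, the ratio of two such functions is comparable to a constant, and each is bounded by a multiple of its value at $z_t$.

In type I, both statements follow from Harnack's inequality on the right face of a middle cell and the maximum principle. In type II, $\Omega(z,Ct)$ is, after lateral reflections, a part of the complement of $\{x_1=-\frac12\}$ in the cable system of $G$. This is a uniform domain in a space satisfying the elliptic Harnack inequality. The two statements hold on such domains by \cite{BM19}; see also \cite[Theorem 3.8 and Proposition 3.11]{KM23}.

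Part (a) follows by means of Harnack chains. For (b), take a ball of radius $\approx t$ whose distances to $z$ and to $\Sigma$ are large multiples of $t$. Its harmonic measure in $\Omega(z,Ct)$ is $\gtrsim1$ at $z_t$ by \eqref{weakH}, and is $\lesssim F/F(z_t)$ by the maximum principle. We then compare this harmonic measure with $\psi$.

For (c), choose $3^j\approx Ct$. On $\Omega(z,t)$, the function $\psi/a(z,t)$ is comparable to $U_j$ in type I, and to the repeated $u_j$ in type II. We conclude by \eqref{Holder} and \eqref{steepflat}.
\ep

Recall that $\kappa$ is defined in \eqref{kappa}.

\begin{lemma}\label{lemLevel}
Fix a type. Suppose there is $C_0$ such that, for every $\varepsilon>0$, one can find a half-space of that type, $z\in\Sigma$, $t\ge1/\varepsilon$ and a function $v$ with
\[
\frac{\psi}{C_0a(z,t)}-\varepsilon\le v\le\frac{C_0\psi}{a(z,t)}+\varepsilon\ \text{ on }\Omega(z,t),\qquad\sum_{\Omega(z,t)}|\LL_pv|\le\varepsilon t^{D-\beta_p}.
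\]
Then $\kappa\le\kappa_1$ in type I, and $\kappa\ge\kappa_2$ in type II.
\end{lemma}

\bp
By Lemma \ref{lemBHP}, $v\le\varepsilon':=C\varepsilon^\alpha$ at the vertices of $\Omega(z,t)$ next to $\Sigma$. Let $w=(v-\varepsilon')^+$ on $\Omega(z,t)$ and $w=0$ elsewhere. In type II, translate $\Omega$ and $w$ onto the first layer of an isolated cell that has a left neighbor. This changes only the neighborhoods of vertices next to $\Sigma$, where $w=0$.

In both types, the mirror image of $\Omega$ in $\Sigma$ now lies in $G$. So $w$ vanishes on a fixed proportion of each ball of radius at most $t$ centered on $\Sigma$. By \eqref{Kato}, the mass of $(\LL_pw)^-$ in $B(z,t/2)$ is at most $\varepsilon t^{D-\beta_p}$.

Fix a small $\tau$ and put $s=\tau t$. Let $Y$ be a maximal $s$-separated subset of $\Sigma\cap B(z,t/10)$, and let $b_y=a(y,s)/a(z,t)$. If $\varepsilon$ is small in terms of $\tau$, Lemma \ref{lemBHP}(a) shows that, for $y\in Y$:
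\begin{itemize}
\item $w\lesssim b_y$ on $B(y,10s)$, and $w\gtrsim b_y$ on a fixed proportion of $B(y,s)$;
\item $\LL_pw=\1_\Omega\LL_pv$ at the vertices of $B(z,t/2)$ farther than $s$ from $\Sigma$.
\end{itemize}
We apply Lemma \ref{lemFlux} twice. Part (ii) at scale $s$ and part (i) at scale $t$ give
\[
\sum_{y\in Y}b_y^{p-1}s^{D-\beta_p}\lesssim\sum_{B(z,t/8)}(\LL_pw)^+\lesssim t^{D-\beta_p}.
\]
Part (ii) at scale $t$ and part (i) at scale $s$ give
\[
t^{D-\beta_p}\lesssim\sum_{B(z,t/20)}(\LL_pw)^+\lesssim\sum_{y\in Y}b_y^{p-1}s^{D-\beta_p}+\varepsilon t^{D-\beta_p}.
\]
The same argument applies to the harmonic function $\psi/a(z,t)$, with exponent $2$. So, with constants independent of $\tau$,
\[
\sum_{y\in Y}b_y^{p-1}\tau^{D-\beta_p}\approx1\approx\sum_{y\in Y}b_y\tau^{D-\beta}.
\]
The quotient of two corresponding terms is $(b_y\tau^{-\kappa})^{p-2}$. Hence $\min_Yb_y\lesssim\tau^\kappa\lesssim\max_Yb_y$. Since $a(y,t)\approx a(z,t)$, Lemma \ref{lemBHP}(c) gives $\tau^{\kappa_1}\lesssim\tau^\kappa$ in type I, and $\tau^\kappa\lesssim\tau^{\kappa_2}$ in type II. Let $\tau\to0$.
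\ep

The next lemma turns $\Sigma$ into an approximate level set near a point where a harmonic function is minimal along $\Sigma$. It is modelled on Caffarelli's asymptotic expansion at a touching point \cite{Caf89}.

\begin{lemma}\label{lemTouch}
For all $A\ge1$ and $\varepsilon>0$ there is $c_*>0$ with the following property. Let $z\in\Sigma$ and $c_*^{-2}\le R\le c3^n$. Let $f$ be harmonic in $B(z,R)$, with $f(z)=0$, and suppose that
\[
f\ge-A\psi\ \text{ on }\Omega(z,R),\qquad f\ge-Aa(z,t)\ \text{ on }B(z,t)\text{ for all }t\le R .
\]
Then there are $t\in[c_*R,R]$ and $\lambda\ge\inf_{\Omega(z,R)}f/\psi$ such that
\[
|f-\lambda\psi|\le\varepsilon a(z,t)\quad\text{on }\Omega(z,t).
\]
\end{lemma}

\bp
By Harnack's inequality and Lemma \ref{lemBHP}(a), $|f|\lesssim Aa(z,t)$ on $B(z,t)$ for $t\le R/3$. So the monotone function $\lambda(t)=\inf_{\Omega(z,t)}f/\psi$ stays in $[-A,CA]$. Given $\delta>0$, among $O(A/\delta)$ consecutive geometric scales below $R/(10C)$ there is one with $\lambda(t)\le\lambda(Ct)+\delta$.

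Set $\lambda=\lambda(Ct)$ and $F=f-\lambda\psi$. Then $F\ge0$ in $\Omega(z,Ct)$, and Lemma \ref{lemBHP}(b) gives $F(z_t)\lesssim\delta a(z,t)$. By Harnack chains, $F\le C_\tau\delta a(z,t)$ at the points of $\Omega(z,2t)$ at distance at least $\tau t$ from $\Sigma$. Any other point of $\Omega(z,t)$ is within $C\tau t$ of one of these. Using \eqref{Holder} for $f$ and Lemma \ref{lemBHP}(c) for $\psi$, we get
\[
0\le F\le(C_\tau\delta+CA\tau^\alpha)\,a(z,t)\quad\text{on }\Omega(z,t).
\]
Choose $\tau$, and then $\delta$.
\ep

\subsection{The separation property}\label{SsSep}

\begin{proposition}\label{propSep}
$\mathcal M_N$ satisfies {\rm(S$_p$)} for every $p\in(1,\infty)\setminus\{2\}$.
\end{proposition}

\bp
Let $K$ be a large constant, and suppose that (S$_p$) fails for some $A$. Then, for arbitrarily small $\varepsilon_0$, there are $r\ge1/\varepsilon_0$, a function $h$ harmonic in $B=B(x,Kr)$ and a function $v$ with
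\[
\osc_{B(x,r)}h\ge1,\quad\max_B|h|\le A,\quad\max_B|v-h|\le\varepsilon_0,\quad\sum_B|\LL_pv|\le\varepsilon_0r^{D-\beta_p}.
\]
The constants below may depend on $A$.

\medskip
\noindent{\bf (a) A cell in which the odd part of $h$ has a sign.} Choose $n$ with $3^n\approx r$. Take a box $\mathcal B\supset B(x,2\Lambda r)$ of size $\approx r$ whose sides lie in the hyperplanes $x_i\in3^n\mathbb Z+\frac{3^n-1}2$. The constant $K$ is chosen so that $B$ contains all the $n$-cells within distance $3^{n+1}$ of $\mathcal B$.

No vertex lies on two sides of $\mathcal B$. We sum by parts in $\mathcal B$, giving the weight $\frac12$ to the edges contained in a side. If $\nu$ is the outer normal, this and \eqref{minimal} give
\[
r^{D-\beta}\lesssim\E_2(h;\mathcal B)\le\sum_{z\in\partial\mathcal B}h(z)\big(h(z+\nu)-h(z-\nu)\big).
\]
After permuting the coordinates, a side normal to $e_1$ carries a fixed part of this sum. Let $\sigma$ be the reflection in that side. It preserves the corresponding slab, in which $g=\frac12(h-h\circ\sigma)$ is harmonic near $\mathcal B$. Summing over the vertices $z$ of the side, we have
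\[
\sum_z|g(z+e_1)|\gtrsim r^{D-\beta}\gtrsim\sum_zU_n(z+e_1).
\]
So $|g|\gtrsim U_n$ at $z+e_1$ for one of these vertices.

Let $W_k$ be the right half of the bridge of depth $k$ that contains $z$. By the maximum principle, $|g|\le3AU_n$ on $W_1$. Suppose that $F\ge0$ is harmonic in $W_k$ and vanishes on the midplane. Harnack's inequality on the right side of $W_{k+1}$ and the maximum principle give $\sup F/U_n\lesssim\inf F/U_n$ on $W_{k+1}$. Taking $F=g-(\inf_{W_k}g/U_n)U_n$ and $F=(\sup_{W_k}g/U_n)U_n-g$, we see that $\osc_{W_k}(g/U_n)$ decays geometrically.

Thus, after changing the signs of $h$ and $v$ if necessary, $g\approx U_n$ on $W_k$ for some bounded $k$. This bridge contains an isolated middle cell $Q$ of size $\approx r$. On the type I half-space $(\Omega,\Sigma,\psi)$ of $Q$, we have $g\approx\psi$.

\medskip
\noindent{\bf (b) The midplane gives $\kappa<1$.} Now let $z$ be a point where $h$ attains its minimum on $\Sigma$. The function $f=h-g-h(z)$ is harmonic and even in $Q$. It vanishes at $z$, is non-negative on $\Sigma$, and is at least $-2A$. Since $Q$ is isolated, the maximum principle gives $f\ge-2A\psi$ on $\Omega$. By evenness, Lemma \ref{lemTouch} applies with $R\approx r$.

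Given $\varepsilon$, we find $t\ge c(\varepsilon)r$ such that one of the functions $\pm f$ is at least $-\varepsilon a(z,t)$ on $B(z,t)$. As $f(z)=0$, Harnack's inequality gives $|f|\lesssim\varepsilon a(z,t)$ on $B(z,t/3)$. Restrict $g$ and $v-h(z)$ to a middle cell of size $\approx t$ inside this ball, and divide them by $a(z,t)\ge c'(\varepsilon)$. Taking $\varepsilon_0$ small in terms of $\varepsilon$ and renaming the objects, we obtain the following statement.

\smallskip
{\em There is $C_0$ such that, for every $\varepsilon>0$, there are an isolated $n$-cell $Q$ with $n\ge1/\varepsilon$, an odd harmonic function $g$ on $Q$ and a function $v$ satisfying}
\begin{equation}\label{model}
\begin{gathered}
C_0^{-1}U_n\le g\le C_0U_n\quad\text{on the right half of }Q,\\
\max_Q|v-g|\le\varepsilon,\qquad\sum_Q|\LL_pv|\le\varepsilon3^{n(D-\beta_p)}.
\end{gathered}
\end{equation}

Lemma \ref{lemLevel} now gives $\kappa\le\kappa_1<1$.

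\medskip
\noindent{\bf (c) A face gives $\kappa>1$.} Start from \eqref{model}. On the third layer of $Q$ we have $g\ge1/(3C_0)$. By \eqref{Holder}, there is $k\ge2$, depending only on $C_0$, such that $g\le1/(6C_0)$ on the middle cells of depth $k$. Let $H$ be the hyperplane that contains their right faces. Let $z$ be a point where $g$ attains its minimum on $H\cap Q$, and set $f=g-g(z)$.

The point $z$ lies in a middle cell $Q'$ of depth $k-1$, which is isolated. Let $(\Omega,\Sigma,\psi)$ be the type II half-space given by the third layer of $Q'$. Then $z\in\Sigma=H\cap Q'$.

We have $f\ge0$ on $H\cap Q$, and $f\ge1/(6C_0)$ on the third layer of $Q$. Since $Q$ is isolated, $f\ge0$ in the whole part of $Q$ to the right of $H$. Apply Harnack's inequality along a segment parallel to $e_1$, and then along the right face of $Q'$. This gives $f\gtrsim1$ on that face, and therefore
\[
f\gtrsim\psi\quad\text{on }\Omega .
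\]

On each cell of the second layer of $Q'$, we have $f\ge-2C_0$, and $f\ge0$ on the right face. These cells are isolated. So $f\ge-2C_0\,\psi\circ\sigma_H$ on them, where $\sigma_H$ is the reflection in $H$, which maps them into $\Omega\cup\Sigma$. Folding along $H$ does not increase the distance to $z$. Hence $f\ge-2C_0a(z,t)$ on $B(z,t)$ for $t\le c3^{n-k}$.

Given $\varepsilon_1>0$, Lemma \ref{lemTouch} provides $t\ge c(\varepsilon_1)3^n$ and $\lambda\gtrsim1$ such that $|f-\lambda\psi|\le\varepsilon_1a(z,t)$ on $\Omega(z,t)$. If $\varepsilon$ is small in terms of $\varepsilon_1$, the function $(v-g(z))/(\lambda a(z,t))$ satisfies the hypotheses of Lemma \ref{lemLevel} in type II, with an error $O(\varepsilon_1)$. Thus $\kappa\ge\kappa_2>1$, which contradicts (b).
\ep

\subsection{Proof of Theorem \ref{ThClassical} and Corollary \ref{CorHodge}}

The gasket satisfies (S$_p$) by Lemmas \ref{lemRam} and \ref{lemTheta}, and $\mathcal M_N$ satisfies it by Proposition \ref{propSep}. Theorem \ref{ThClassical} therefore follows from Theorem \ref{ThMain} and Proposition \ref{propPlus}.

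For the corollary, recall that $\Pi$ is the orthogonal projection onto the $L^2$ closure of the gradients of finitely supported functions. We choose a piece $Q$ of large size $\ell$ and a function $\phi$ on $Q$.
\begin{itemize}
\item In $\mathcal M_N$, $Q$ is an isolated cell in the second layer of its parent. The function $\phi$ equals $0$ near the left face and $1$ near the right face.
\item In the gasket, $Q$ is a triangle. The function $\phi$ equals $1$ near one corner shared with a sibling of $Q$, and $0$ near the other two corners.
\end{itemize}
Let $\omega=\nabla\phi$ on the edges of $Q$, and $\omega=0$ elsewhere. The form $\omega_0=\omega-\Pi\omega$ is divergence-free and does not depend on the choice of $\phi$. For either $q=2$ or $q=p$, cutoffs provide a choice with $\|\omega\|_q^q\lesssim\ell^{D-\beta_q}$. In particular, $\|\omega_0\|_2^2\lesssim\ell^{D-\beta}$.

The forms $\omega_0$ and $\omega$ have the same circulations. These vanish on cycles of diameter at most $c\ell$, and equal $1$ on a cycle of length $O(\ell)$ in the parent of $Q$. So on each ball of radius $c'\ell$, the form $\omega_0$ is the gradient of a harmonic function. These functions have uniformly bounded oscillation, by the $L^2$ bound, (PC$_2$) and the mean value inequality.

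Put $R=c'\ell/(8\Lambda)$. Because of the long cycle, one of these functions has oscillation $\gtrsim1$ on the concentric ball of radius $R$. Then \eqref{excess} gives
\[
\|\omega-\Pi\omega\|_p^p\gtrsim\ell^{D-\beta_p+\eta}\gtrsim\ell^\eta\|\omega\|_p^p .
\]
Letting $\ell\to\infty$ shows that $\Pi$ is unbounded on $L^p$.
\ep

\end{document}
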